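\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}

\title{Levinson's theorem for surface states\\ at arbitrary coupling and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Psur}{P_{\rm sur}}
\newcommand{\rs}{\rho^{\rm s}}
\newcommand{\rb}{\rho^{\rm b}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\IM}{\Im m\,}
\newcommand{\RE}{\Re e\,}

\begin{document}

\maketitle

\begin{abstract}
Tight-binding electrons are scattered by a bounded covariant perturbation supported on a sublattice of any codimension. Without any smallness assumption, the density of surface states is at most one and is given by the regularized total time delay and an explicit half-bound state term. For almost every constant shift of the perturbation no regularization is needed, and the correction depends only on the free Hamiltonian. A limit-periodic example shows that the regularization cannot be dropped for all perturbations.
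\\
\\
Keywords: surface scattering, Levinson theorem, half-bound states
\end{abstract}

\section{Main results and short discussion}
\label{sec-intro}

Let $d=d_1+d_2$ with $d_1,d_2\geq 1$, and let $H_0$ be a translation invariant operator on $\ell^2(\ZM^d)$ with real analytic, real valued symbol $\Ee(k,q)$, $(k,q)\in\TM^{d_1}\times\TM^{d_2}$. The only requirement is that $\Ee$ does depend on $q$. The spectrum of $H_0$ is denoted by $[E_-,E_+]$ and the restriction to $\Lambda=\ZM^{d_1}\times\{0\}$ by $\Pi$. The perturbed Hamiltonian is $H=H_0+\Pi^*V\Pi$. Here $V=(V_\omega)_{\omega\in\Omega}$ is a bounded measurable family of self-adjoint operators on $\ell^2(\Lambda)$, covariant under a measure preserving action of $\ZM^{d_1}$ on a probability space $\Omega$. In terms of the wave operators $W_\pm$, the projection on the surface states is $\Psur=\one-W_\pm W_\pm^*$, following Jak\v{s}i\'c and Last \cite{JL1,JL2}. Let $S_E$ be the on-shell scattering matrix, realized as a covariant unitary on $\ell^2(\Lambda)$. Further let $\Tt_1$ be the trace per unit volume along $\Lambda$ and $\Tt=\Tt_1\Tr_2$ its product with the transverse trace. Schulz-Baldes \cite{SB} proved
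\begin{equation}
\label{eq-SB}
\Tt(\Psur)\;=\;-\,\frac{1}{2\pi\imath}\int_{E_-}^{E_+}\!dE\;\Tt_1(S_E^*\,\partial_E S_E)
\end{equation}
for $d_2\geq 3$ and small $V$. He conjectured that, up to a contribution of half-bound states, neither restriction is needed. This paper removes both.

\vspace{.2cm}

Some notation is needed. All Haar measures are normalized, $\EE$ is the average over $\Omega$, and translation invariant operators on $\ell^2(\Lambda)$ are identified with functions of the {\em channel} $k$. Set
$$
g(z,k)=\int\frac{dq}{z-\Ee(k,q)}\;,\qquad h=\frac1g\;,\qquad
G(z)=\Pi(z-H)^{-1}\Pi^*\;,\qquad \gamma(z,k)=\EE\,G(z)\;.
$$
A prime denotes the derivative in the energy, and at real energies $h$ is the boundary value from above. The critical values of $\Ee(k,\cdot)$ form the finite set $C_k$ of {\em thresholds}. Let $C_k^*$ consist of those $c\in C_k$ for which $h(c,k)$ is real and $\IM h(c+\imath\delta,k)/\delta\to\infty$ as $\delta\downarrow0$. These are the thresholds at which half-bound states can occur. Their weight for $H$ on the energy scale $\delta$, and its limit for $H_0$, are
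$$
\kappa_\delta(V)=-\int\! dk\sum_{c\in C_k^*}\delta\;\IM (h'\gamma)(c+\imath\delta,k)\;,
\qquad
\alpha=\lim_{\delta\downarrow0}\kappa_\delta(0)=\int\! dk\sum_{c\in C_k}\alpha(c,k)\;,
$$
where $\alpha(c,k)=\lim_{\delta\downarrow0}\ln|g(c+\imath\delta,k)|/\ln(1/\delta)$. Each summand of $\kappa_\delta$ has modulus at most $1$. If $\Ee(k,\cdot)$ is a Morse function for almost all $k$, then $\alpha=0$ for $d_2\geq2$ and $\alpha=\frac12\int dk\,\#C_k$ for $d_2=1$. For the discrete Laplacian the latter is equal to $1$.

The derivative $\partial_ES_E$ always exists in the sense of convergence in measure. As $S_E$ depends on $E$ only through $h(E,\cdot)$, every channel makes its own contribution to it. If $\partial^\chi$ denotes the derivative in which the channel $k$ is weighted by $\chi(k)$, then
\begin{equation}
\label{eq-taudef}
\frac{1}{2\pi\imath}\;\Tt_1(S_E^*\,\partial^\chi S_E)\;=\;\int dk\;\chi(k)\,\tau(E,k)
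\end{equation}
defines the time delay $\tau(E,k)$ of the channel $k$, see Proposition~\ref{prop-delay}. The total time delay, cut off at distance $\delta$ from the thresholds, is
$$
\Theta_\delta(V)\;=\;\int dk\int dE\;\chi_\delta(E,k)\,\tau(E,k)\;,
\qquad
\chi_\delta(E,k)\;=\;\prod_{c\in C_k}\frac{(E-c)^2}{(E-c)^2+\delta^2}\;.
$$

\begin{theo}
\label{theo-all}
For all $d_1,d_2\geq1$ and every bounded covariant $V$, one has $\Tt(\Psur)\leq1$ and
$$
\Tt(\Psur)\;=\;\alpha\;-\;\lim_{\delta\downarrow0}\,\bigl(\Theta_\delta(V)+\kappa_\delta(V)\bigr)\;.
$$
\end{theo}

Typically both the cut-off and the half-bound states of $H$ disappear.

\begin{theo}
\label{theo-generic}
Consider one of the following situations.
\begin{enumerate}[\rm (a)]
\item $V=V_0+\mu V_1$, where $V_0$ and $V_1$ are bounded and covariant, $V_1$ is positive with bounded inverse {\rm (}for example $V_1=\one${\rm )}, and $\mu\in\RM$ lies outside of a Lebesgue null set depending on $H_0,V_0,V_1$.
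\item $d_2\geq5$, $\Ee(k,q)=\Ee_1(k)+\Ee_2(q)$ with a Morse function $\Ee_2$, and $V$ is arbitrary.
\item $g$ is bounded and $\|V\|<1/\sup|g|$.
\end{enumerate}
Then $\int dE\,\Tt_1(|\partial_ES_E|)<\infty$, $\kappa_\delta(V)\to0$ and
\begin{equation}
\label{eq-main}
\Tt(\Psur)\;=\;\alpha\;-\;\frac{1}{2\pi\imath}\int_{E_-}^{E_+}\!dE\;\Tt_1(S_E^*\,\partial_E S_E)\;.
\end{equation}
More generally, for every polynomial $f$,
\begin{equation}
\label{eq-local}
\begin{split}
\Tt\bigl(f(H)-f(H_0)\bigr)\;=\;\Tt\bigl(f(H)\Psur\bigr)
&\,+\,\frac{1}{2\pi\imath}\int dE\,f(E)\,\Tt_1(S_E^*\,\partial_E S_E)\\
&\,-\,\int dk\sum_{c\in C_k}\alpha(c,k)f(c)\;.
\end{split}
\end{equation}
\end{theo}

Constant potentials already show that the exceptional set in (a) can be non-empty and that (b) fails for $d_2=3,4$, see Section~\ref{sec-constant}. One might still hope that the two terms in Theorem~\ref{theo-all} always converge separately. This is false.

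\begin{theo}
\label{theo-example}
Let $H_0$ be the discrete Laplacian and $d_1=d_2=1$. There is a norm limit $V$ of periodic operators for which neither $\Theta_\delta(V)$ nor $\kappa_\delta(V)$ converges, and $\int dE\,\Tt_1(|\partial_ES_E|)=\infty$.
\end{theo}

Situation (c) is the one treated in \cite{SB}. There $\alpha=0$, and in fact $\Psur=0$ (see the remark in Section~\ref{sec-surface}), so that both sides of \eqref{eq-SB} vanish. Beyond weak coupling, the closest earlier results concern problems of finite rank or direct integrals of such. Finitely supported perturbations are treated in \cite{BS} and constant surface potentials in \cite{SB}. Levinson's theorem with all threshold corrections for the Bloch fibers of a half-plane with periodic boundary potential is proved in \cite{APRR,NPR}. Wave operators in semifinite von Neumann algebras are studied in \cite{LSSW}.

The l.h.s. of \eqref{eq-local} is the surface density of states of \cite{EKSS}. Its relation to $\Psur$ was a second question raised in \cite{SB}. Kostrykin and Schrader \cite{KS} left open whether this distribution is a signed measure. By \eqref{eq-local} it is one in the situations of Theorem~\ref{theo-generic}.

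Two points are not settled here. For $d_2\leq 4$, Theorem~\ref{theo-generic}(a) does not decide whether one prescribed random or quasiperiodic potential is exceptional, although Theorem~\ref{theo-all} applies to it. Furthermore, the operator in Theorem~\ref{theo-example} is not of finite range, and it is not shown that finite range operators can behave in this way.

\vspace{.2cm}

The proofs use no index theorem. The Green matrix is inverted on the real axis within the algebra of operators affiliated with a finite von Neumann algebra, and a monotonicity argument shows that no surface state vanishes on the surface. The other ingredients have well-known models. Formula \eqref{eq-S} below is of the type known from the theory of Weyl functions \cite{BMN}, the definition \eqref{eq-taudef} imitates the partial densities of states of \cite{GCB}, and case (a) uses spectral averaging as in \cite{SW}.

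\section{Example of a constant surface potential}
\label{sec-constant}

Let $H_0$ be the discrete Laplacian and $V=\lambda\one$. Then the channels decouple, and \eqref{eq-S} below gives
$$
\gamma=\frac{1}{h-\lambda}\;,\qquad
S_E=\frac{h}{\overline{h}}\;\frac{\overline{h}-\lambda}{h-\lambda}\;,\qquad
\tau=\frac1\pi\,\partial_E\bigl(\arg h-\arg(h-\lambda)\bigr)\;.
$$
For $d_2=1$, the function $h$ is purely imaginary in the band and vanishes at its ends. For $\lambda\neq0$ the total time delay is therefore $0$, while every channel has one bound state. Thus the term $\alpha=1$ in \eqref{eq-main} is needed and the bound $\Tt(\Psur)\leq1$ is attained. This term accounts for the jumps of $S_E(k)$ at the thresholds, which the pointwise derivative does not see.

For $d_2=3,4$, let $c$ be the upper threshold and choose $\lambda=h(c,k)$, which is positive and independent of $k$. There are no surface states. Up to positive constants, $h(c+\zeta,k)-\lambda$ behaves like $\zeta^{1/2}$ for $d_2=3$ and like $\zeta\ln(1/\zeta)$ for $d_2=4$. Across the band, $\arg h$ goes from $\pi$ to $0$, whereas $\arg(h-\lambda)$ goes from $\pi$ to $\frac\pi2$, respectively to $\pi$. Hence the total time delay is $-\frac12$, respectively $-1$, and $\kappa_\delta$ converges to $\frac12$, respectively $1$.

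\section{Analysis of the free Green function}
\label{sec-free}

The channels for which $\Ee(k,\cdot)$ is constant form a null set and are discarded. For all others $g(\cdot,k)$ is the Borel transform of an absolutely continuous probability measure supported by an interval $I_k=[E_-(k),E_+(k)]$. At an energy $E\notin C_k$, the channel is called open if $E\in I_k$ and closed otherwise. Set
$$
\sigma\;=\;(\IM h)^{\frac12}\;,\qquad\phi\;=\;h/|h|\;.
$$

\begin{lemma}
\label{lem-free}
\begin{enumerate}[\rm (i)]
\item The cardinality of $C_k$ is bounded uniformly in $k$. The function $h(\cdot,k)$ extends continuously to the closed upper half-plane and analytically across $\RM\setminus C_k$. In the interior of $I_k$ either $\IM h>0$ or $h=0$, the latter only at thresholds.
\item Near $c\in C_k$, the derivatives $h'$, $\sigma'$ and $\phi'$ are $\Oo(|E-c|^{-1})$. For every bounded semialgebraic function $F$, one has $\sup_k\int dE\,|\partial_EF(h(E,k))|<\infty$.
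\item For $c\in C_k$ and $\delta\downarrow0$, one has $\delta h'(c+\imath\delta,k)\to0$ and $\imath\delta\,(h'/h)(c+\imath\delta,k)\to\alpha(c,k)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} The real and imaginary parts of $(z-\Ee(k,q))^{-1}$ are globally subanalytic on $\{\IM z>0\}\times[-\pi,\pi]^d$. The integral of such a function over some of its variables is a polynomial in globally subanalytic functions and their logarithms \cite{CLR,CM}. Hence $g$ is definable in the o-minimal structure $\RM_{\rm an,exp}$ \cite{DM}. So are $C_k$, the boundary values of $h$, semialgebraic functions of these, and their derivatives. In an o-minimal structure, the finite members of a definable family of sets have bounded cardinality, and the members of a definable family of real functions of one variable are piecewise monotone and $C^1$ with a bounded number of pieces \cite{Dri}. Together with Sard's theorem this bounds $\#C_k$, and it gives the second claim of (ii).

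At regular values $E$ of $\Ee(k,\cdot)$, the function $|\IM g(E,k)|$ is a constant multiple of the integral of $|\nabla_q\Ee|^{-1}$ over the level set. This is real analytic in $E$, so that $g$ extends analytically. By the isoperimetric inequality on $\TM^{d_2}$, it is also bounded away from $0$ on compact subsets of the interior of $I_k$. Outside of $I_k$, clearly $|h(E,k)|\leq|E|+\|H_0\|$. Thus $h$ has finite one-sided limits at every threshold. By Lindel\"of's theorem, applied to the bounded function $(h-\imath)/(h+\imath)$, these limits coincide and $h$ is continuous on the closed half-plane. As $\IM h=|h|^2|\IM g|$, (i) follows. The first claim of (ii) holds because a bounded function with monotone derivative near $c$ has derivative $\Oo(|E-c|^{-1})$.

The first claim of (iii) follows from continuity and Cauchy's estimate. The bounded harmonic function $\arg h$ has one-sided limits $a_\pm$ at $c$. Hence $\arg h(c+\delta z)$ converges to $a_++\frac{1}{\pi}(a_--a_+)\arg z$, locally uniformly with all derivatives, and $\imath\delta\,(h'/h)(c+\imath\delta)\to\frac1\pi(a_--a_+)$. The real part of the l.h.s. is $\delta\,\partial_\delta\ln|h(c+\imath\delta)|$, so the limit is $\alpha(c,k)$ by l'H\^opital's rule.
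\hfill$\Box$

\vspace{.2cm}

If $\Ee(k,\cdot)$ is a Morse function, then $|g(c+\imath\delta,k)|$ is of exact order $\delta^{-1/2}$ for $d_2=1$ and is $\Oo(\ln^2\delta)$ for $d_2\geq2$. This gives the values of $\alpha$ stated in Section~\ref{sec-intro}.

By the Schur complement formula, $h(z,k)=z-a_k+\int\varsigma_k(de)(e-z)^{-1}$ with $a_k\in\RM$ and a positive measure $\varsigma_k$ on $I_k$ of mass at most $\|H_0\|^2$. Therefore
\begin{equation}
\label{eq-Pick}
\IM h(z)\;\geq\;\IM z\;,\qquad |h'(z)|\;\leq\;\frac{\IM h(z)}{\IM z}\;,\qquad\IM z>0\;,
\end{equation}
and the following monotone limit exists:
$$
\nu(E,k)\;=\;\lim_{\epsilon\downarrow0}\frac{\IM h(E+\imath\epsilon,k)}{\epsilon}\;=\;1+\int\frac{\varsigma_k(de)}{(e-E)^2}\;\in\;[1,\infty]\;.
$$
On closed channels $\nu=h'$. Whenever $\nu(E,k)<\infty$, one has $h'(E+\imath\epsilon,k)\to\nu(E,k)$. In this case $h(E,k)$ is real, and it is non-zero because the measure defining $g$ has no atoms. In particular, $\nu=\infty$ in the interior of $I_k$.

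\section{Stationary theory of surface scattering}
\label{sec-stationary}

\subsection{The perturbed Green matrix on the real axis}

Let $\Mm$ and $\Nn$ be the von Neumann algebras of bounded measurable covariant families on $\ell^2(\Lambda)$ and $\ell^2(\ZM^d)$. The trace $\Tt_1(O)=\EE\langle0|O_\omega|0\rangle$ on $\Mm$ is finite, $\Tt$ is semifinite on $\Nn$, and $\EE$ is the trace preserving conditional expectation from $\Mm$ onto the functions of $k$. The associated $L^p$-norms are denoted by $\|\cdot\|_p$.

The following standard facts will be used, see \cite{Nel,FK}. The closed densely defined operators affiliated with a von Neumann algebra with finite trace form a $*$-algebra in which every injective element is invertible. The algebraic operations, including inversion, are continuous for convergence in measure, and the $L^p$-norms are lower semicontinuous. A sequence which is bounded in $L^2$ and converges in measure converges in $L^1$.

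For $\IM z>0$ one has $G=(h-V)^{-1}$, and therefore
\begin{equation}
\label{eq-Ward}
\Delta\;:=\;-\IM G\;=\;G\sigma^2G^*\;=\;G^*\sigma^2G\;.
\end{equation}
It follows that $U=\one-2\imath\,\sigma G\sigma$ is unitary and that
\begin{equation}
\label{eq-U}
U^*\sigma G\;=\;\sigma G^*\;,\qquad G\sigma\,U^*\;=\;G^*\sigma\;.
\end{equation}
The Schwarz inequality for $\EE$, combined with \eqref{eq-Pick}, gives
\begin{equation}
\label{eq-gamma}
\sigma^2|\gamma|^2\;\leq\;-\IM\gamma\;,\qquad|\gamma|\;\leq\;\frac{1}{\IM h}\;,\qquad|h'\gamma|\;\leq\;\frac{1}{\IM z}\;.
\end{equation}
By disintegration there are probability measures $\rho_k$ with $\EE\,\Pi f(H)\Pi^*=\int f\,d\rho_k$, and $\gamma(\cdot,k)$ is the Borel transform of $\rho_k$. Inserting $\Psur$ and $\one-\Psur$ splits $\rho_k=\rs_k+\rb_k$ into a surface and a bulk part. By \eqref{eq-gamma},
\begin{equation}
\label{eq-atom}
\rho_k(\{E\})\;\leq\;1/\nu(E,k)\;.
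\end{equation}

Call $E$ {\em good} if it is not an atom of $\int dk\,\rho_k$ and if $E\notin C_k$ for almost all $k$. All but countably many energies are good.

\begin{lemma}
\label{lem-invert}
For good $E$, the operator $h(E)-V$ is injective. Its inverse $G(E)$ is the limit in measure of $G(E+\imath\epsilon)$ and satisfies \eqref{eq-Ward} and \eqref{eq-U}. Moreover, $\EE\,\sigma G(E)\sigma=\sigma^2\gamma(E+\imath0,k)$ for almost all $(E,k)$.
\end{lemma}

\noindent{\bf Proof.} Let $p\in\Mm$ be the projection on the kernel. The imaginary part of $p(h-V)p=0$ gives $\sigma p=0$, so $p$ lies under the projection on the closed channels. Suppose $p\neq0$. Comparing traces shows that, for small $r>0$, its infimum $p'$ with the projection on the channels with ${\rm dist}(E,I_k)\geq r$ is non-zero. On these channels $|h(E+\imath\epsilon)-h(E)|\leq C\epsilon$. From $p'=G(E+\imath\epsilon)(h(E+\imath\epsilon)-h(E))p'$ one gets
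$$
\|p'\|_2\;\leq\;C\,\|\epsilon\,G(E+\imath\epsilon)\|_2\;\longrightarrow\;C\,\|\Pi\,1_{\{E\}}(H)\Pi^*\|_2\;=\;0\;,
$$
a contradiction. Continuity of the inversion gives the second claim. The last one follows because the operators $(\sigma G\sigma)(E+\imath\epsilon)$ are contractions and hence converge in $L^1$.
\hfill$\Box$

\subsection{Wave operators and scattering matrix}

As in \cite{JL1,CS}, the limits $W_\pm=\mbox{s-}\lim_{t\to\pm\infty}e^{\imath tH}e^{-\imath tH_0}$ exist by Cook's method. Indeed, the states whose Fourier transform is smooth and supported in $\{\nabla_q\Ee\neq0\}$ are dense, and for them integration by parts in $q$ gives $\|\Pi e^{-\imath tH_0}v\|=\Oo(t^{-2})$.

The range of $\Pi^*$ generates the same invariant subspace for $H$ and $H_0$. On its complement $H=H_0$ and $W_\pm=\one$. The subspace itself is represented isometrically in $L^2(\RM,\ell^2(\Lambda))$ by
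$$
\bigl(\Gamma f(H_0)\Pi^*v\bigr)(E)\;=\;\pi^{-\frac12}f(E)\,\beta(E)\,v\;,\qquad\beta=|\IM g|^{\frac12}=\sigma/|h|\;.
$$
This is the energy and interaction representation of \cite{SB}.

\begin{proposi}
\label{prop-S}
One has $\Ran(W_+)=\Ran(W_-)$. In the representation $\Gamma$, the scattering operator $W_+^*W_-$ acts by multiplication with the unitary
\begin{equation}
\label{eq-S}
S_E\;=\;\phi\,\bigl(\one-2\imath\,\sigma G(E)\sigma\bigr)\,\phi\;=\;\one-2\imath\,\beta(\one-Vg)^{-1}V\beta\;.
\end{equation}
The measure $\rb_k$ has the density $\rb_k(E)=\frac1\pi\,\EE\,\Delta(E)$. In particular, $\int dE\,\Tt_1(\Delta(E))\leq\pi$.
\end{proposi}

\noindent{\bf Proof.} The two expressions in \eqref{eq-S} agree because $(\one-Vg)^{-1}V=h(G-g)h$. The operator $W_\pm^*$ is the weak limit of the contractions $\epsilon\int_0^\infty dt\,e^{-\epsilon t}e^{\pm\imath tH_0}e^{\mp\imath tH}$. By Duhamel's formula, these map $\Pi^*v$ to the vector represented by
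$$
\pi^{-\frac12}\beta(E)\bigl(\one+VG(E\pm\imath\epsilon)\bigr)v\;=\;\pi^{-\frac12}\beta(E)\,(hG)(E\pm\imath\epsilon)\,v\;.
$$
Identify $L^2(\Omega,\ell^2(\Lambda))$ with $L^2(\Mm)$ and take $v\in\Mm$. These functions of $E$ are then bounded in $L^2$ of the finite algebra $L^\infty([E_-,E_+])\otimes\Mm$, and they converge in measure by Lemma~\ref{lem-invert}. Their weak limit is thus their limit in measure:
$$
\Gamma W_+^*\Pi^*\;=\;\pi^{-\frac12}\,\phi\,\sigma\,G(E)\;,\qquad
\Gamma W_-^*\Pi^*\;=\;\pi^{-\frac12}\,\overline\phi\,\sigma\,G(E)^*\;.
$$
By \eqref{eq-U}, $\Gamma W_+^*=S_E\,\Gamma W_-^*$ on the range of $\Pi^*$. The intertwining property extends this to the generated subspace. As $S_E$ is unitary, $W_+^*$ and $W_-^*$ have the same kernel, and the claim on $W_+^*W_-$ follows. Finally, $\Pi f(H)W_+W_+^*\Pi^*=\frac1\pi\int dE\,f(E)\,G^*\sigma^2G$.
\hfill$\Box$

\subsection{Projection on the surface states}
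\label{sec-surface}

From now on fix $R>\|H_0\|+\|V\|$.

\begin{proposi}
\label{prop-surface}
The measure $\rs_k$ vanishes on the interior of $I_k$. Almost surely $\Ran(\Psur)\cap\Ker(\Pi)=\{0\}$. Furthermore $\Tt(\Psur)\leq1$ and, for bounded Borel functions $f$,
\begin{equation}
\label{eq-surtrace}
\Tt\bigl(f(H)\Psur\bigr)\;=\;\int dk\int\rs_k(dE)\;f(E)\,\nu(E,k)\;.
\end{equation}
\end{proposi}

\noindent{\bf Proof.} Write $P=\Psur$ and $Y=\Pi P$. One has $Y\in L^2(\Nn)$, because $\Tt(\Pi^*\Pi)=1$. On $L^2(\Nn)$, left multiplication by functions of $k$ commutes with right multiplication by $H$. Let $F\bullet Z$ denote the resulting action of a function $F(E,k)$. Then $\|F\bullet Y\|_2^2=\int dk\int d\rs_k\,|F|^2$.

\vspace{.1cm}

{\it Step 1: an eigenvalue equation.} Let $LX=XH-H_0X$. This operator generates an isometric group on $\Nn$ and is self-adjoint on $L^2(\Nn)$. As $LP=\Pi^*VY$,
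\begin{equation}
\label{eq-X}
X^\pm_\epsilon\;:=\;P-\epsilon\int_0^\infty\! dt\;e^{-\epsilon t}e^{\pm\imath tH_0}e^{\mp\imath tH}P\;=\;\frac{L}{L\mp\imath\epsilon}\,P\;=\;\frac{1}{L\mp\imath\epsilon}\,\Pi^*VY\;.
\end{equation}
These operators have norm at most $2$, and they converge weakly to $P$ since $W_\pm^*P=0$. Hence $\Pi X^\pm_\epsilon=g(E\mp\imath\epsilon,k)\bullet VY$ converges to $Y$ weakly in $L^2$. Multiply by $h(E\mp\imath\epsilon,k)$, first restricted to a set of channels on which $\sup_{|z|\leq R+1}|h(z,k)|$ is bounded. By Lemma~\ref{lem-free}(i), such sets exhaust $\TM^{d_1}$ and the multipliers converge pointwise. This gives
\begin{equation}
\label{eq-eigen}
VY\;=\;h\bullet Y\;=\;\overline h\bullet Y\;.
\end{equation}
Thus $\IM h$ vanishes $\rs_k$-almost everywhere. By \eqref{eq-atom}, the finitely many zeros of $h$ carry no mass. The first claim follows.

\vspace{.1cm}

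{\it Step 2: a monotonicity identity.} Let $\widetilde h(\cdot,k)$ be the continuous function which is equal to $h$ outside of $I_k$ and affine on $I_k$. It is non-decreasing because $h(E_-(k))\leq0\leq h(E_+(k))$, and it is bounded by $2R$ on $[-R,R]$. Set $p_s=1_{(s,\infty)}(H)$ and $B_s=Y^*\widetilde h'(s)Y\geq0$. Then $\int_{-R}^Rds\,\|B_s\|_1\leq 4R$. By Step 1, $h$ can be replaced by $\widetilde h$ in \eqref{eq-eigen}, so that
$$
Y^*\bigl(V-\widetilde h(-R)\bigr)Y\;=\;\int_{-R}^R\!ds\;B_s\,p_s\;=\;\int_{-R}^R\!ds\;p_sB_sp_s\,+\,K\;,
\qquad K=\int_{-R}^R\!ds\;(\one-p_s)B_sp_s\;.
$$
This shows that $K$ is self-adjoint. Moreover $p_tK(\one-p_t)=0$ for all $t$, because $p_t(\one-p_s)=0$ for $s\leq t$ and $p_s(\one-p_t)=0$ for $s\geq t$. Hence $K$ commutes with all $p_t$, and for every partition $(t_j)$ of $[-R,R]$
$$
K\;=\;\sum_j\int_{t_{j-1}}^{t_j}ds\;(p_{t_{j-1}}-p_s)\,B_s\,(p_s-p_{t_j})\;.
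$$
As the mesh goes to $0$, the last factor goes to $0$ strongly for each $s$. By dominated convergence in $L^1$, $K=0$.

\vspace{.1cm}

{\it Step 3: injectivity.} Let $Q\in\Nn$ be the projection on $\Ran(P)\cap\Ker(\Pi)$ and $Z_s=Yp_sQ$. Since $YQ=0$, Step 2 implies $\widetilde h'(s)^{1/2}Z_s=0$ for almost all $s$. Decompose $L^2(\Nn)$ as a direct integral over $k$. Right multiplications act fiberwise, so that $\|Z_s(k)-Z_t(k)\|^2\leq\rs_k((s,t])$. Now $\widetilde h'(s,k)>0$ for almost all $s$, unless $h$ vanishes at both ends of $I_k$. In that case $\widetilde h'>0$ outside of $I_k$ and $\rs_k(I_k)=0$. In both cases right-continuity gives $Z_s=0$ for all $s$.

Therefore $\Pi e^{-\imath tH}Q=0$, and Duhamel's formula gives $e^{\imath tH_0}e^{-\imath tH}Q=Q$. Letting $t\to\infty$ yields $Q=W_+^*Q=W_+^*PQ=0$. The polar decomposition of $Y$ now shows that $P$ is equivalent in $\Nn$ to a subprojection of $\Pi^*\Pi$. Hence $\Tt(P)\leq1$.

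\vspace{.1cm}

{\it Step 4: the trace.} As $P\in L^2(\Nn)$ is now known, \eqref{eq-X} and the spectral theorem show that $X^+_\epsilon$ converges in $L^2$, necessarily to $P$. Using \eqref{eq-eigen}, for $f\geq0$,
$$
\Tt\bigl(f(H)P\bigr)\;=\;\lim_{\epsilon\downarrow0}\|X^+_\epsilon f(H)^{\frac12}\|_2^2\;=\;\lim_{\epsilon\downarrow0}\int dk\int\rs_k(dE)\,f(E)\,\frac{|\IM g(E+\imath\epsilon,k)|}{\epsilon}\,|h(E,k)|^2\;.
$$
The integrand increases to $f\nu$ wherever $h\neq0$, that is, $\rs_k$-almost everywhere.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Remark} In situation (c), \eqref{eq-eigen} gives $\|Y\|_2\leq\sup|g|\,\|V\|\,\|Y\|_2$. Hence $Y=0$ and $\Psur=0$.
\hfill$\diamond$

\subsection{Time delay of a channel}

At a good energy the difference quotients of $h$, $\sigma$ and $\phi$ converge for almost all $k$, and thus in measure. By the resolvent identity, $S_E=\phi U\phi$ is therefore differentiable in measure along the good energies. Its derivative is the case $\chi=1$ of the following definition:
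\begin{equation}
\label{eq-dchi}
\begin{split}
\partial^\chi S_E&\;=\;\chi\phi'\,U\phi+\phi\,(\partial^\chi U)\,\phi+\phi\,U\chi\phi'\;,\\
\partial^\chi U&\;=\;-2\imath\,\bigl(\chi\sigma'G\sigma-\sigma G\,\chi h'\,G\sigma+\sigma G\,\chi\sigma'\bigr)\;,
\end{split}
\end{equation}
where $\chi$ is a bounded real function of $k$.

\begin{proposi}
\label{prop-delay}
For almost all $E$ and all $\chi$ for which $\chi h'$, $\chi\sigma'$ and $\chi\phi'$ are bounded, $\partial^\chi S_E$ is in $L^1(\Mm)$ and \eqref{eq-taudef} holds with
$$
\tau(E,k)\;=\;
\left\{
\begin{array}{ll}
-\frac1\pi\,\IM\bigl(h'(\gamma-g)\bigr)(E+\imath0,k)\;,&k\mbox{ open}\;,\\[1mm]
h'(E,k)\,\rb_k(E)\;,&k\mbox{ closed}\;.
\end{array}
\right.
$$
For almost all $k$, the function $\chi_\delta\tau$ is integrable in $E$.
\end{proposi}

\noindent{\bf Proof.} By Proposition~\ref{prop-S}, $G\sigma$ and $\sigma G$ are in $L^2(\Mm)$ for almost all $E$. Hence all terms in \eqref{eq-dchi} are in $L^1$. Cyclicity, \eqref{eq-U} and Lemma~\ref{lem-invert} give
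$$
\frac{1}{2\pi\imath}\,\Tt_1(U^*\partial^\chi U)
=-\frac1\pi\,\Tt_1\bigl(\chi\sigma'G^*\sigma+\sigma G^*\chi\sigma'-\chi h'\Delta\bigr)
=\int dk\,\chi\,\Bigl(h'\rb_k-\frac{2}{\pi}\,\sigma\sigma'\,\overline\gamma\Bigr)\;.
$$
On closed channels $\sigma=0$. On open ones $2\sigma\sigma'=\IM h'$, and $\pi\rb_k=-\IM\gamma$ by Proposition~\ref{prop-surface}, so that the last bracket is $-\frac1\pi\IM(h'\gamma)$. The two factors $\phi$ add $\frac{1}{\pi\imath}\overline\phi\phi'=\frac1\pi\IM(h'g)$. This proves the formula. By \eqref{eq-gamma},
$$
|\tau|\;\leq\;|h'|\,\rb_k+2\,|\sigma'|\,(\rb_k)^{\frac12}+|\phi'|\;,
$$
and the last claim follows from Lemma~\ref{lem-free}(ii).
\hfill$\Box$

\section{Levinson's theorem for arbitrary surface perturbations}
\label{sec-all}

Theorem~\ref{theo-all} is the combination of Proposition~\ref{prop-surface} and the case $f=1$ of the next result.

\begin{proposi}
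\label{prop-sumrule}
For every real polynomial $f$,
\begin{align*}
&\Tt\bigl(f(H)-f(H_0)\bigr)-\Tt\bigl(f(H)\Psur\bigr)+\int dk\sum_{c\in C_k}\alpha(c,k)f(c)\\
&\qquad=\;\lim_{\delta\downarrow0}\int dk\,\Bigl(\int dE\,f\chi_\delta\tau\;-\sum_{c\in C_k^*}f(c)\,\delta\;\IM(h'\gamma)(c+\imath\delta,k)\Bigr)\;.
\end{align*}
\end{proposi}

\noindent{\bf Proof.} Set $w=h'(\gamma-g)$. This function is analytic outside of $[-R,R]$ and real symmetric, and $|w|\leq2/|\IM z|$ by \eqref{eq-gamma}. One has
$$
(z-H)^{-1}-(z-H_0)^{-1}\;=\;(z-H_0)^{-1}\,\Pi^*h(G-g)h\,\Pi\,(z-H_0)^{-1}\;.
$$
Since $\Pi(z-H_0)^{-2}\Pi^*=h'/h^2$, the trace of this operator is $\int dk\,w(z,k)$. Thus
\begin{equation}
\label{eq-contour}
\Tt\bigl(f(H)-f(H_0)\bigr)\;=\;\lim_{\delta\downarrow0}\int dk\oint_{|z|=R+2}\frac{dz}{2\pi\imath}\;f\chi_\delta w\;,
\end{equation}
where the integrand is bounded uniformly in $k$ and $\delta\leq1$.

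Fix $k$ and consider the distribution $\eta=-\frac1\pi\IM w(\cdot+\imath0,k)$. Outside of $I_k$, it is the measure $h'\rho_k$. On $I_k\setminus C_k$, the function $w$ is locally bounded up to the axis by \eqref{eq-gamma}. Propositions~\ref{prop-surface} and \ref{prop-delay} therefore give
$$
\eta\;=\;\nu\,\rs_k+\tau\,dE\qquad\mbox{on }\;\RM\setminus C_k\;.
$$
The bound $|w|\leq2/|\IM z|$ implies that $\eta$ has order at most $2$ \cite[Theorem~3.1.11]{Hor}. As this bound is invariant under $w(z)\mapsto rw(c+rz)$, one has $|\eta(F)|\leq C\sum_{j\leq2}r^j\|F^{(j)}\|_\infty$ for $F$ supported in $[c-r,c+r]$. Now $\chi_\delta$ has a double zero at every threshold $c$. Cutting out a neighborhood of size $r$ smoothly hence changes $\eta(f\chi_\delta)$ only by $\Oo(r^2)$. Shrinking the contour to the real axis then gives
\begin{equation}
\label{eq-fiber}
\oint_{|z|=R+2}\frac{dz}{2\pi\imath}\;f\chi_\delta w\;=\;\int_{\RM\setminus C_k}\!\! d\rs_k\;f\chi_\delta\,\nu\;+\;\int dE\;f\chi_\delta\tau\;+\;r_\delta(k)\;,
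\end{equation}
where $r_\delta(k)$ is the sum of the residues at the poles $c\pm\imath\delta$ of $\chi_\delta$.

This sum is bounded uniformly in $k$ and $\delta\leq1$. Indeed, it is an integral over the boundary of the union of the discs of radius $\delta/2$ around the poles. That boundary has length $\Oo(\delta)$, and on it $|w|\leq4/\delta$ and each factor of $\chi_\delta$ has modulus at most $\frac73$. Together with \eqref{eq-surtrace} this shows that every term in \eqref{eq-fiber} is dominated by an integrable function of $k$ which is independent of $\delta$. In particular, $\Theta_\delta(V)$ is well-defined.

For fixed $k$ and $\delta\downarrow0$, evaluating the residues and using Lemma~\ref{lem-free}(iii) gives
$$
r_\delta(k)\;=\;-\sum_{c\in C_k}f(c)\,\Bigl(\delta\;\IM(h'\gamma)(c+\imath\delta,k)+\alpha(c,k)\Bigr)+o(1)\;.
$$
It remains to consider $c\in C_k\setminus C_k^*$. If $\IM h(c)>0$, then $\gamma$ stays bounded and $\delta h'\gamma\to0$. Otherwise $\nu(c,k)<\infty$, and $-\delta\,\IM(h'\gamma)(c+\imath\delta)$ converges to $\nu(c,k)\rs_k(\{c\})$. By \eqref{eq-atom} no other threshold is an atom. So these terms complete the first integral on the r.h.s. of \eqref{eq-fiber} to $\int_\RM d\rs_k\,f\nu$. Dominated convergence, \eqref{eq-surtrace} and \eqref{eq-contour} conclude the proof.
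\hfill$\Box$

\section{Generic surface perturbations}
\label{sec-generic}

This section contains the proof of Theorem~\ref{theo-generic}. It is based on a bound on the derivative in terms of the following bounded semialgebraic functions of $h$:
$$
\theta=\frac{h-\imath}{h+\imath}\;,\qquad D=\frac{2\sigma}{|h+\imath|}\;,\qquad\psi=\frac{h+\imath}{|h+\imath|}\;.
$$

\begin{lemma}
\label{lem-bound}
Let $m=2\,\EE(\Delta+V\Delta V)$ and $\Xi=2|(\phi\overline\psi)'|+|\theta'|(1+m)+2|D'|m^{1/2}$. For almost all $E$ and all $\chi$, one has $\|\partial^\chi S_E\|_1\leq\int dk\,|\chi|\,\Xi$.
\end{lemma}

\noindent{\bf Proof.} Put
$$
A\;=\;\Bigl(\frac{V-\imath}{V+\imath}-\theta\Bigr)^{-1}=\;\tfrac\imath2\,(V+\imath)G(h+\imath)\;=\;\tfrac\imath2\,(h+\imath)G(V+\imath)\;.
$$
From $(V+\imath)G=(h+\imath)G-\one$ one finds $\psi U\psi=\overline\theta-DAD$, so that $S_E=\phi\overline\psi\,(\overline\theta-DAD)\,\phi\overline\psi$. Since $\partial^\chi$ obeys the product and chain rules and annihilates $V$, it can be computed from this expression:
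$$
\partial^\chi(\overline\theta-DAD)\;=\;\chi\overline{\theta'}-\chi D'AD-DA\,\chi D'-DA\,\chi\theta'AD\;.
$$
Here $AD=\imath(V+\imath)G\sigma\psi$ and $DA=\imath\,\psi\sigma G(V+\imath)$. Therefore $\EE\,(AD)(AD)^*+\EE\,(DA)^*(DA)=m$. By H\"older's inequality, the last term has $L^1$-norm at most $\int dk\,|\chi\theta'|m$. For a function $a\geq0$ of $k$ and $x\in L^2(\Mm)$ with $\EE\,xx^*\leq m$, the factorization $ax=(a^{1/2}m^{1/4})(a^{1/2}m^{-1/4}x)$ gives $\|ax\|_1\leq\int dk\,a\,m^{1/2}$. This bounds the two middle terms.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof of Theorem~\ref{theo-generic}.} It is sufficient to show
\begin{equation}
\label{eq-regular}
\int_{E_-}^{E_+}\!dE\int dk\;\Xi\;<\;\infty\;,\qquad
\liminf_{\delta\downarrow0}\int dk\sum_{c\in C_k^*}\delta\,|(h'\gamma)(c+\imath\delta,k)|\;=\;0\;.
\end{equation}
Indeed, the first condition gives the integrability of $\partial_ES_E$. It also gives $2\pi|\tau|\leq\Xi$ and allows one to let $\chi\uparrow1$ in \eqref{eq-taudef}. The first term on the r.h.s. in Proposition~\ref{prop-sumrule} then converges to $\frac{1}{2\pi\imath}\int dE\,f\,\Tt_1(S_E^*\partial_ES_E)$. Hence the second term has a limit as well, and it is $0$ by the second condition. This is \eqref{eq-local}, and $f=1$ gives \eqref{eq-main}.

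(a) For $\IM z>0$ one has $G_\mu=V_1^{-1/2}(B-\mu)^{-1}V_1^{-1/2}$, where $B=V_1^{-1/2}(h-V_0)V_1^{-1/2}$ is bounded and has strictly positive imaginary part. Contour integration in $\mu$ gives
\begin{equation}
\label{eq-average}
\int d\mu\;\Delta_\mu(z)\;=\;\pi\,V_1^{-1}\;.
\end{equation}
Let $a\geq0$ be a bounded function of $k$ and $O\in\Mm$. By Lemma~\ref{lem-invert}, lower semicontinuity and Fatou's lemma, for almost all real $E$,
$$
\int d\mu\;\Tt_1\bigl(a\,O\Delta_\mu(E)O^*\bigr)\;\leq\;\pi\,\|V_1^{-1}\|\,\|O\|^2\int dk\;a\;.
$$
Since $V\Delta V\leq2V_0\Delta V_0+2\mu^2V_1\Delta V_1$, the integral of $m$ over any bounded interval of $\mu$ is bounded uniformly in $(E,k)$. By Lemma~\ref{lem-free}(ii), the first condition in \eqref{eq-regular} holds for almost all $\mu$.

Next, \eqref{eq-gamma}, \eqref{eq-average} and \eqref{eq-Pick} give at $z=c+\imath\delta$
$$
\int d\mu\;\delta^2|h'\gamma_\mu|^2\;\leq\;\pi\,\|V_1^{-1}\|\,\frac{\delta^2|h'|^2}{\IM h}\;\leq\;\pi\,\|V_1^{-1}\|\;\delta\,|h'|\;.
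$$
This goes to $0$ by Lemma~\ref{lem-free}(iii). As $\delta|h'\gamma_\mu|\leq1$, the second expression in \eqref{eq-regular} goes to $0$ in $L^1_{\rm loc}(d\mu)$, and hence almost everywhere along a sequence.

(b) By stationary phase, $\int dq\,e^{-\imath t\Ee_2(q)}=\Oo(|t|^{-d_2/2})$. Thus $g$ and $g'$ are bounded and continuous up to the real axis. It follows that $\theta'$ is bounded, that $h$ has no zeros, and that $\nu$ is finite at the ends of $I_k$. Hence $C_k^*$ is empty. Furthermore $D=2|\IM g|^{1/2}/|1+\imath g|$ is $C^1$ in the interior of $I_k$. At distance $x$ from an end of $I_k$, the Morse lemma gives $D'=\Oo(x^{(d_2-6)/4})$, which is square integrable. As $m$ is integrable by Proposition~\ref{prop-S}, so is $\Xi$.

(c) Here $G=(\one-gV)^{-1}g$ is uniformly bounded, and so are $m$ and $\gamma$. Lemma~\ref{lem-free}(ii) and (iii) give \eqref{eq-regular}.
\hfill$\Box$

\section{A limit-periodic perturbation without total time delay}
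\label{sec-example}

The proof of Theorem~\ref{theo-example} turns embedded eigenvalues into half-bound states and back, infinitely often, by smaller and smaller perturbations. Throughout, $\Ee=2\cos k+2\cos q$. With $e(k)=2+2\cos k$, one has
$$
h(z,k)=\bigl((z-e(k))(z-e(k)+4)\bigr)^{\frac12}\;,\qquad C_k=C_k^*=\{e(k)-4,\,e(k)\}\;,\qquad\alpha=1\;.
$$
Let $\Omega$ be the group of dyadic integers. The translates of an operator of period $n=2^j$ form a covariant family over $\Omega$. Such an operator is a family of matrices indexed by $\xi\in[0,\frac{2\pi}n)$, acting on the fiber of channels $k\in\xi+\frac{2\pi}n\ZM$, and $\gamma(z,k)=\langle k|G(z)|k\rangle$.

\subsection{Two types of periodic perturbations}

Let $J=[-\pi,-\frac\pi2)$, on which $e$ increases from $0$ to $2$. Define a translation invariant operator by
$$
V^{(0)}(k)\;=\;h\bigl(e(k+\tfrac\pi4),k\bigr)\;>\;0\quad\mbox{for }k\in[-\pi,-\tfrac{7\pi}8)\;,\qquad V^{(0)}(k)=-5\quad\mbox{otherwise}\;.
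$$
All perturbations of $V^{(0)}$ will act only on the channels in $J$. Each of the other channels has one bound state and does not contribute to $\lim\kappa_\delta$, so the matrices are restricted to $J$ in what follows.

For $E\in[-4,0]$ one has $-\sqrt{12}\leq\RE h\leq0$ on $J$. Hence there is $\epsilon_0>0$ such that, for $\|V-V^{(0)}\|<\epsilon_0$, both $V$ and $h(E)-V$, $E\in[-4,0]$, are invertible. If $V$ has period $n\geq16$, each of its fibers then has exactly $n/16$ positive eigenvalues.

A solution of $(h(E)-V)y=0$ with $E>0$ is called a null vector at energy $E$. Taking imaginary parts shows that it is supported on $\{e\leq E\}$. It thus also solves $Vy=u(E)y$ with $u=\RE h$. The function $u$ is continuous, vanishes for $0\leq E\leq e(k)$, and has $u'>0$ for $E>e(k)$. If $y_1,\ldots,y_r$ are null vectors in one fiber at energies $E_1<\ldots<E_r<E$, then $\langle y_i|Vy_j\rangle=\langle y_i|u(E_i)y_j\rangle=\langle y_i|u(E_j)y_j\rangle$. Their sum $y$ therefore satisfies
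\begin{align}
\langle y|Vy\rangle&\;=\;\int_0^Eds\;\Bigl\|u'(s)^{\frac12}\sum_{E_j>s}y_j\Bigr\|^2\;,\label{eq-pos1}\\
\langle y|(u(E)-V)y\rangle&\;=\;\int_0^Eds\;\Bigl\|u'(s)^{\frac12}\sum_{E_j<s}y_j\Bigr\|^2\;.\label{eq-pos2}
\end{align}
Both are strictly positive unless all $y_j$ vanish. For \eqref{eq-pos2}, consider $s$ just above the energy of the first non-zero $y_j$. If \eqref{eq-pos1} vanished, the last non-zero $y_j$ would be supported on $\{e=E_j\}$ and so lie in the kernel of $V$. By \eqref{eq-pos1}, the dimensions of all spaces of null vectors in one fiber add up to at most $n/16$.

\vspace{.2cm}

Call such a periodic $V$ {\em admissible} if the following holds. There is a half-open interval $K$ of length $\frac\pi8$, with endpoints in $J\cap\frac{2\pi}n\ZM$, and for every $k\in K$ there is a null vector $y_k\neq0$ at energy $e(k)$ in the fiber of $k$. Moreover, the matrices and these vectors extend continuously to $\xi\in[0,\frac{2\pi}n]$. By the dimension count there are no further null vectors. An admissible $V$ is of {\em type A} if $y_k(k)=0$ for all $k\in K$, and of {\em type B} if $y_k(k)\neq0$ for all $k\in K$. The operator $V^{(0)}$ is of type A, with $n=16$, $K=[-\frac{3\pi}4,-\frac{5\pi}8)$ and $y_k=|k-\frac\pi4\rangle$.

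\begin{lemma}
\label{lem-types}
For $V$ of type {\rm A} or {\rm B}, one has $\int dE\,\|\partial_ES_E\|_1<\infty$. The two numbers $\lim\kappa_\delta(V)$ and $\frac{1}{2\pi\imath}\int dE\,\Tt_1(S_E^*\partial_ES_E)$ are both $0$ for type {\rm A} and both $\frac1{32}$ for type {\rm B}.
\end{lemma}

\noindent{\bf Proof.} At the lower thresholds $\gamma$ is bounded. Let $c=e(k)$ and $z=c+\imath\delta$. Then $h(z)-h(c)=h(z,k)|k\rangle\langle k|+\Oo(\delta)$, and both $|h(z,k)|$ and $\IM h(z,k)$ are of order $\delta^{1/2}$. By \eqref{eq-Ward} and \eqref{eq-gamma}, $h\gamma$ is bounded and $\|G(z)^*|k\rangle\|^2\leq|\gamma|/\delta=\Oo(\delta^{-3/2})$.

If there is a null vector $y$ at energy $c$ with $y(k)\neq0$, the $k$th component of $y=G(z)(h(z)-h(c))y$ gives $h\gamma\to1$, so that $\imath\delta h'\gamma\to\frac12$. Otherwise $|k\rangle=(h(c)-V)x$ for some $x$, because $h(c)-V$ and its adjoint have the same kernel. Then $\gamma=(1-h\gamma)x(k)+\Oo(\delta^{1/4})$ is bounded and $\delta h'\gamma\to0$. As $K$ has normalized measure $\frac1{16}$, this gives $\lim\kappa_\delta$.

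In each fiber the perturbation has finite rank and $G$ is algebraic in $z$, so $\Psur$ projects on the eigenvectors. No eigenvalue can enter $[-4,0]$ along the segment from $V^{(0)}$ to $V$. Hence the negative eigenvalues, including those of the channels outside of $J$, have density $\frac{15}{16}$. The positive eigenvalues correspond to the null vectors without a component in a threshold channel. Thus $\Tt(\Psur)$ is $1$ for type A and $\frac{15}{16}$ for type B. By Theorem~\ref{theo-all}, $\lim\Theta_\delta$ is $0$, respectively $\frac1{32}$.

The entries of $S_E$ in a fiber are bounded semialgebraic functions of $E$, of complexity bounded in terms of $n$. Their variation is hence bounded uniformly in $\xi$. At a threshold $c$, the function $w=h'(\gamma-g)$ has an expansion in powers of $(z-c)^{1/2}$. By the above it is of the form $a(z-c)^{-1}+\Oo(|z-c|^{-1/2})$ with $a$ real. So $\tau(\cdot,k)$ is integrable. By the domination noted after \eqref{eq-fiber}, $\lim\Theta_\delta=\int dk\int dE\,\tau$. Finally, the sum of $\tau(E,k)$ over a fiber is $\frac1{2\pi\imath}\Tr(S_E^*\partial_ES_E)$, by \eqref{eq-taudef} with $\chi$ constant on fibers.
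\hfill$\Box$

\subsection{Changing the type}

\begin{lemma}
\label{lem-switch}
Every operator of one of the two types is a norm limit of operators of the other type.
\end{lemma}

\noindent{\bf Proof.} In one fiber, let $y_1,\ldots,y_r$ be the null vectors, at energies $E_1<\ldots<E_r$. Suppose given energies $\widetilde E_j$ close to $E_j$, and vectors $x_j$ close to $y_j$ and supported on $\{e\leq\widetilde E_j\}$. Define successively $\widetilde y_j=x_j+\sum_{i<j}c_{ji}\widetilde y_i$ by the conditions
\begin{equation}
\label{eq-GS}
\langle\widetilde y_l\,|\,(u(\widetilde E_j)-u(\widetilde E_l))\,\widetilde y_j\rangle\;=\;0\;,\qquad l<j\;.
\end{equation}
For the unperturbed data this linear system has the solution $c_{ji}=0$, and its matrix $\langle y_l|(u(E_j)-V)y_i\rangle$ is positive definite by \eqref{eq-pos2}. For nearby data it thus has a unique solution, which depends continuously on them.

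Let $Y$ and $Z$ be the matrices with columns $\widetilde y_j$ and $(u(\widetilde E_j)-V)\widetilde y_j$. Then $Y$ is injective by \eqref{eq-pos1} and continuity, $Z$ is small, and $Y^*Z$ is self-adjoint by \eqref{eq-GS}. With $Y^+=(Y^*Y)^{-1}Y^*$, set
$$
\widetilde V\;=\;V+ZY^++(ZY^+)^*-(Y^+)^*\,Y^*Z\,Y^+\;.
$$
This matrix is self-adjoint and close to $V$, and $\widetilde VY=VY+Z$. As $\widetilde y_j$ is supported on $\{e\leq\widetilde E_j\}$, it is a null vector for $\widetilde V$ at energy $\widetilde E_j$. By compactness, all of this is uniform and continuous in $\xi\in[0,\frac{2\pi}n]$.

If $V$ is of type A, keep the energies and take $x_k=y_k+\epsilon|k\rangle$. Then $\widetilde y_k(k)=\epsilon$, and $\widetilde V$ is of type B. If $V$ is of type B, take $x_k=y_k$ and the energies $e(k+\frac{2\pi}{n'})$, where $n'$ is a large power of $2$. Regard $\widetilde V$ as $n'$-periodic. Then $\widetilde y_k$ lies in the fiber of $k+\frac{2\pi}{n'}$, but it is supported on channels $k'\leq k$. So $\widetilde V$ is of type A with the interval $K+\frac{2\pi}{n'}$.
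\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof of Theorem~\ref{theo-example}.} With $F_N(t)=\max\{-N,\min\{t,N\}\}$, set
$$
\Theta^N(V)\;=\;\frac{1}{2\pi}\int_{-4}^4dE\;\Tt_1\bigl(F_N(-\imath S_E^*\partial_ES_E)\bigr)\;.
$$
If $\partial_ES_E$ is integrable, this converges to the total time delay as $N\to\infty$. Along a norm convergent sequence of perturbations, the self-adjoint operators $-\imath S_E^*\partial_ES_E$ converge in measure for all but countably many $E$, by \eqref{eq-dchi}. Hence $\Theta^N$ is norm continuous in $V$. By the resolvent identity, so is $\kappa_\delta$.

Starting from $V^{(0)}$, use Lemma~\ref{lem-switch} to construct operators $V^{(j)}$ of alternating type. After the $j$th step, choose $\delta_j\leq1/j$ and $N_j\geq j$ such that $\kappa_{\delta_j}(V^{(j)})$ and $\Theta^{N_j}(V^{(j)})$ are within $1/j$ of the values in Lemma~\ref{lem-types}. Take all later steps so small that their norms are summable and that together they change these two numbers by less than $1/j$. For the limit $V$, both $\kappa_\delta(V)$ and $\Theta^N(V)$ have the accumulation points $0$ and $\frac1{32}$. Hence $\partial_ES_E$ is not integrable and, by Theorem~\ref{theo-all}, $\Theta_\delta(V)$ does not converge.
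\hfill$\Box$

\begin{thebibliography}{LSSW}

\bibitem[APRR]{APRR} V.~Austen, D.~Parra, A.~Rennie, S.~Richard, {\sl Topological Levinson's theorem in presence of embedded thresholds and discontinuities of the scattering matrix}, arXiv:2403.17617.

\bibitem[BMN]{BMN} J.~Behrndt, M.~Malamud, H.~Neidhardt, {\sl Scattering matrices and Weyl functions}, Proc. London Math. Soc. {\bf 97} (2008).

\bibitem[BS]{BS} J.~Bellissard, H.~Schulz-Baldes, {\sl Scattering theory for lattice operators in dimension $d\geq3$}, Rev. Math. Phys. {\bf 24} (2012).

\bibitem[CS]{CS} A.~Chahrour, J.~Sahbani, {\sl On the spectral and scattering theory of the Schr\"odinger operator with surface potential}, Rev. Math. Phys. {\bf 12} (2000).

\bibitem[CM]{CM} R.~Cluckers, D.~J.~Miller, {\sl Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. {\bf 156} (2011).

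\bibitem[CLR]{CLR} G.~Comte, J.-M.~Lion, J.-P.~Rolin, {\sl Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. {\bf 44} (2000).

\bibitem[Dri]{Dri} L.~van den Dries, {\sl Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[DM]{DM} L.~van den Dries, C.~Miller, {\sl On the real exponential field with restricted analytic functions}, Israel J. Math. {\bf 85} (1994).

\bibitem[EKSS]{EKSS} H.~Englisch, W.~Kirsch, M.~Schr\"oder, B.~Simon, {\sl Random Hamiltonians ergodic in all but one direction}, Commun. Math. Phys. {\bf 128} (1990).

\bibitem[FK]{FK} T.~Fack, H.~Kosaki, {\sl Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. {\bf 123} (1986).

\bibitem[GCB]{GCB} V.~Gasparian, T.~Christen, M.~B\"uttiker, {\sl Partial densities of states, scattering matrices, and Green's functions}, Phys. Rev. A {\bf 54} (1996).

\bibitem[H\"or]{Hor} L.~H\"ormander, {\sl The analysis of linear partial differential operators I}, Springer, 1983.

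\bibitem[JL1]{JL1} V.~Jak\v{s}i\'c, Y.~Last, {\sl Corrugated surfaces and a.c. spectrum}, Rev. Math. Phys. {\bf 12} (2000).

\bibitem[JL2]{JL2} V.~Jak\v{s}i\'c, Y.~Last, {\sl Surface states and spectra}, Commun. Math. Phys. {\bf 218} (2001).

\bibitem[KS]{KS} V.~Kostrykin, R.~Schrader, {\sl Regularity of the density of surface states}, arXiv:math-ph/0011019.

\bibitem[LSSW]{LSSW} Q.~Li, J.~Shen, R.~Shi, L.~Wang, {\sl Perturbations of self-adjoint operators in semifinite von Neumann algebras: Kato-Rosenblum theorem}, arXiv:1706.09566.

\bibitem[Nel]{Nel} E.~Nelson, {\sl Notes on non-commutative integration}, J. Funct. Anal. {\bf 15} (1974).

\bibitem[NPR]{NPR} T.~T.~Nguyen, D.~Parra, S.~Richard, {\sl Topological Levinson's theorem and corrections at thresholds: the full picture in a quasi-1D example}, arXiv:2509.12684.

\bibitem[SB]{SB} H.~Schulz-Baldes, {\sl The density of surface states as the total time delay}, Lett. Math. Phys. {\bf 106} (2016), arXiv:1305.2187.

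\bibitem[SW]{SW} B.~Simon, T.~Wolff, {\sl Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. {\bf 39} (1986).

\end{thebibliography}

\end{document}
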